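\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\one}{\mathbf 1}

\title[Greatest products]{Greatest products of Schubert classes and of skew Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that in the quantum cohomology of the Grassmannian $\Gr(l,n)$, with $l$ and $n$ coprime, the products of $r$ Schubert classes of a given degree have an explicit greatest element for the coefficientwise order. For arbitrary $l$ and $n$, every product is bounded by one from an explicit list. This gives the exact value of the largest three-point Gromov--Witten invariant whenever $\gcd(l,n)$ or $n/\gcd(l,n)$ is odd. We deduce that, for all $l$, $m$ and $N<l+m$, the skew shapes with $N$ cells in an $l\times m$ rectangle have a greatest element for Schur-positivity. The case $N=l+m-1$ is the recently established conjecture of McNamara and Pylyavskyy on diagonal ribbons.
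\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many inequalities between Littlewood--Richardson coefficients say that some operation on a pair of partitions $(\lambda,\mu)$ increases every coefficient of $s_\lambda s_\mu$. Fomin, Fulton, Li and Poon \cite{FFLP} proposed two such operations, and Bergeron, Biagioli and Rosas \cite{BBR} studied one of them, the $*$-operation, and extended it to skew shapes. Large families of these inequalities are due to Lam, Postnikov and Pylyavskyy \cite{LPP} and to Speyer \cite{Spe}. We ask where the process of increasing a product ends: is there a single product whose coefficients bound those of all the others?

We answer this in the quantum cohomology of Grassmannians. Fix positive integers $l$ and $m$, and set
$$n:=l+m,\qquad g:=\gcd(l,m),\qquad p:=n/g.$$
Let $\Pi$ be the rectangle with $l$ rows and $m$ columns, and let $\lambda^\vee$ be the complement in $\Pi$ of a partition $\lambda\subseteq\Pi$. The small quantum cohomology ring of $\Gr(l,n)$, with quantum parameter set to $1$, has a basis of Schubert classes $\sigma_\lambda$, $\lambda\subseteq\Pi$, and
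$$\sigma_\lambda\sigma_\mu=\sum_{\nu\subseteq\Pi}C_{\lambda\mu}^\nu\,\sigma_\nu .$$
Here $C_{\lambda\mu}^\nu$ vanishes unless $|\lambda|+|\mu|-|\nu|=dn$ for an integer $d\geq0$, and it is then a Gromov--Witten invariant of degree $d$, hence a nonnegative integer. For $d=0$ it is the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ (see \cite{Pos}). The ring is graded by $\ZZ/n$. We write $f\leq f'$ if $f'-f$ is a nonnegative combination of Schubert classes or, for symmetric functions, of Schur functions.

We draw diagrams in the French way, and give the cell $(x,y)$ in column $x$ and row $y$ the \emph{label}
$$lx+my-lm.$$
Let $\tau$ be the partition formed by the cells of $\Pi$ with label at most $0$. For $0\leq N<n$, let $\tau_N$ be obtained from $\tau$ by adding the $N$ cells of $\Pi$ with smallest positive labels, ties being resolved in favor of lower cells. For $l=3$ and $m=4$ the labels are
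$$\begin{array}{|r|r|r|r|}\hline 3&6&9&12\\\hline -1&2&5&8\\\hline -5&-2&1&4\\\hline\end{array}$$
so that $\tau=21$ and $\tau_5=431$. In this case our results say, among other things, that every product of two Schubert classes of degree $6$ modulo $7$ is at most
$$\sigma_{21}^2=\sigma_{42}+\sigma_{411}+\sigma_{33}+2\sigma_{321}+\sigma_{222},$$
and that the Schur function of every skew shape with five cells in $\Pi$ is at most
$$s_{431/21}=s_{41}+2s_{32}+s_{311}+s_{221}.$$

The closest earlier result concerns the ribbon $\tau_{n-1}/\tau$. McNamara and Pylyavskyy conjectured that it has the greatest Schur function among connected skew shapes with $n-1$ cells and $l$ rows. After partial results in \cite{MvW,TvW}, this was recently proved in \cite{Max}. For partitions of given sizes, with no bounding rectangle, the largest Littlewood--Richardson coefficients were studied asymptotically in \cite{PPY}.

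In this paper we prove that $\sigma_\tau^{\,r-1}\sigma_{\tau_N}$ is the greatest product of $r$ Schubert classes in its degree when $g=1$, and in many other cases. We also prove, for every $g$ and every $N<n$, that $\tau_N/\tau$ is the greatest skew shape with $N$ cells in $\Pi$. The method is to alternate an increasing operation with the cyclic symmetry of quantum cohomology, which lets us rotate the factors independently.

\section{The sorting operation and its combinatorial properties}\label{properties}

The boundary of $\lambda\subseteq\Pi$ is a path of $n$ north or west steps from $(m,0)$ to $(0,l)$. We identify $\lambda$ with the set of positions of its north steps,
$$I(\lambda):=\{m+a-\lambda_a\ |\ 1\leq a\leq l\}\subseteq\{1,\dots,n\}=\ZZ/n,$$
and write $\sigma_I$ for $\sigma_\lambda$ when $I=I(\lambda)$. The class $T:=\sigma_{1^l}$ acts by rotation \cite{AW,Pos}:
\begin{equation}\label{rotation}
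T\sigma_I=\sigma_{I-1}.
\end{equation}
In particular $T^n=1$, and multiplication by any power of $T$ preserves the order.

Given two $l$-subsets $I$ and $J$ of $\{1,\dots,n\}$, list their $2l$ elements in weakly increasing order, with repetition. Let $I'$ consist of the terms in odd positions and $J'$ of the terms in even positions. As in \cite{LP}, we say that $(I',J')$ is obtained by \emph{sorting} $(I,J)$. Since
\begin{equation}\label{size}
|\lambda|=\sum_{i\in I(\lambda)}(n-i)-\binom l2,
\end{equation}
sorting preserves the total size.

\begin{prop}\label{sorting}
If $(I',J')$ is obtained by sorting $(I,J)$, then $\sigma_I\sigma_J\leq\sigma_{I'}\sigma_{J'}$.
\end{prop}

For the terms with $d=0$ this follows from \cite{RS,LPP}. We need all degrees, and give a proof in Section~\ref{proof_sorting}.

An \emph{interval} is a subset $A=\{i+1,\dots,i+t\}$ of $\ZZ/n$ with $0<t<n$. The \emph{energy} of $I$ is $\sum_A|I\cap A|^2$, summed over all intervals. It is invariant under rotation.

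\begin{lemm}\label{energy}
If $|I\cap A|$ and $|J\cap A|$ differ by at least $2$ for some interval $A$, then sorting strictly decreases the sum of the energies of $I$ and $J$.
\end{lemm}

Label lattice points by the same formula as cells, so that a cell has the label of its north-east corner. The \emph{height} $\varphi_\lambda(i)$ is the label of the point reached after $i$ steps along the boundary of $\lambda$. With $I=I(\lambda)$ we have $\varphi_\lambda(i)=n\,|I\cap[1,i]|-li$. This is a function on $\ZZ/n$, and
\begin{equation}\label{window}
\varphi_\lambda(i+t)-\varphi_\lambda(i)=n\,|I\cap\{i+1,\dots,i+t\}|-lt .
\end{equation}
Adding a cell to $\lambda$ raises one height by $n$. Rotating $I$ translates the variable of $\varphi_\lambda$ and adds a constant. We say that $\lambda$, or $I$, is \emph{balanced} if $\max\varphi_\lambda-\min\varphi_\lambda<n$, and \emph{nearly balanced} if this difference is at most $n$. Balanced sets are the cyclic form of Christoffel words. Their role as optimizers in discrete convexity goes back to Hajek \cite{Haj}.

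\begin{lemm}\label{triangle}
The partition $\tau$ has the following properties.
\begin{enumerate}
\item[\bf (1)] The height $\varphi_\tau(i)$ is the representative of $-li$ modulo $n$ in $(-n,0]$. Thus the level sets of $\varphi_\tau$ are the cosets of $p\ZZ/n\ZZ$, the maximum is attained on this subgroup, and $T^p\sigma_\tau=\sigma_\tau$.
\item[\bf (2)] For $0<i<n$, let $c_i$ be the cell whose south-west corner is the point reached after $i$ steps along the boundary of $\tau$. Then $c_1,\dots,c_{n-1}$ are the cells of $\Pi$ with labels in $[1,n]$.
\item[\bf (3)] We have $2|\tau|=lm-n+g$.
\item[\bf (4)] Every balanced set is a rotation of $I(\tau)$.
\end{enumerate}
\end{lemm}

The cells $c_i$ form a ribbon. The cell $c_i$ has label $\varphi_\tau(i)+n$, and one fixed translation takes $c_i$ to $c_{i+p}$.

Call $D\subseteq\ZZ/n$ \emph{low} if $\varphi_\tau(i)\leq\varphi_\tau(j)$ whenever $i\in D$ and $j\notin D$. A low set of size $gk+c$, with $0\leq c<g$, consists of the $k$ lowest cosets of $p\ZZ/n\ZZ$ and any $c$ elements of the next one.

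\begin{lemm}\label{low}
Let $0\leq N<n$.
\begin{enumerate}
\item[\bf (1)] If $\kappa$ is nearly balanced and $|\kappa|\equiv|\tau|+N\pmod n$, then there is a low set $D$ of size $N$ such that $\varphi_\kappa-\varphi_\tau-n\one_D$ is constant.
\item[\bf (2)] We have $\varphi_{\tau_N}=\varphi_\tau+n\one_D$ for a low set $D$ of size $N$. If $g$ divides $N$, then $\tau_N$ is balanced.
\end{enumerate}
\end{lemm}

The last property describes the pairs whose energy cannot be lowered by rotating and sorting.

\begin{lemm}\label{terminal}
Suppose that $|I\cap A|$ and $|J\cap A'|$ differ by at most $1$ for all intervals $A$ and $A'$ of equal length. Then $I$ and $J$ are nearly balanced, and at least one of them is balanced.
\end{lemm}

\section{Main results}

The following theorem is proved in Section~\ref{reduction}.

\begin{theo}\label{main}
Let $r\geq2$, let $\lambda^1,\dots,\lambda^r\subseteq\Pi$, and define $0\leq N<n$ by
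$$N\equiv|\lambda^1|+\dots+|\lambda^r|-r|\tau|\pmod n.$$
\begin{enumerate}
\item[\bf (1)] There is a nearly balanced $\kappa$, with $|\kappa|\equiv|\tau|+N\pmod n$, such that
$\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}\leq\sigma_\tau^{\,r-1}\sigma_\kappa$.
\item[\bf (2)] If $N$ is congruent to $0$, $1$ or $-1$ modulo $g$, as is always the case when $g\leq3$, then
$$\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}\leq\sigma_\tau^{\,r-1}\sigma_{\tau_N}.$$
\end{enumerate}
\end{theo}

Let $\langle\lambda^1,\dots,\lambda^r\rangle$ be the coefficient of $\sigma_\Pi$ in $\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}$. For $r=3$ these numbers are the structure constants, since $\langle\lambda,\mu,\nu^\vee\rangle=C_{\lambda\mu}^\nu$.

\begin{coro}\label{largest}
Let $r\geq 2$, and suppose that $r$ is even, or $g$ is odd, or $p$ is odd. Then the largest of the numbers $\langle\lambda^1,\dots,\lambda^r\rangle$ is attained with every $\lambda^i$ balanced, and it equals
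$$\frac1{g\,n^{l-1}}\sum_Z s_\tau(z_1,\dots,z_l)^r\prod_{a<b}|z_a-z_b|^2 .$$
The sum is over the sets $Z=\{z_1,\dots,z_l\}$ of $l$ distinct roots of $z^n=(-1)^{l-1}$ with $z_1\cdots z_l=1$.
\end{coro}

The next two results, proved in Section~\ref{skew_section}, concern ordinary skew Schur functions and have no arithmetic hypothesis.

\begin{theo}\label{skew}
Let $0<N<l+m$. For all $\mu\subseteq\lambda\subseteq\Pi$ with $|\lambda/\mu|=N$, the difference
$$s_{\tau_N/\tau}-s_{\lambda/\mu}$$
is Schur-positive. Equivalently, for every partition $\theta$ of $N$,
$$\max_{\mu\subseteq\lambda\subseteq\Pi}c_{\mu\theta}^\lambda=c_{\tau\theta}^{\tau_N}.$$
\end{theo}

\begin{coro}\label{components}
Let $1\leq c\leq l\leq N$. Among the products of $c$ Schur functions of nonempty connected skew shapes, having $N$ cells and $l$ nonempty rows in total, there is a greatest one. It is $s_{\tau_N/\tau}$ for the rectangle with $l$ rows and $m=N-l+c$ columns.
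\end{coro}

For $c=1$ this is the inequality of \cite{Max}, which our proof does not use.

\section{Proofs of the properties of sorting and of balanced sets}

\begin{proof}[\bf Proof of Lemma \ref{energy}]
For an interval $A$, the numbers $|I'\cap A|$ and $|J'\cap A|$ have the same sum as $|I\cap A|$ and $|J\cap A|$. They differ by at most $1$: this is clear if $A$ is an ordinary interval of $\{1,\dots,n\}$, and otherwise the complement of $A$ is one. So no interval contributes more to the energy after sorting, and the given interval contributes strictly less.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{triangle}]
Let $(x,y)$ be a point on the boundary of $\tau$. Its label is at most $0$, because either the cell $(x,y)$ is in $\tau$ or $xy=0$. The label of $(x+1,y+1)$, which is larger by $n$, is positive, because either this cell is in $\Pi/\tau$, or $x=m$, or $y=l$. Since $\varphi_\tau(i)\equiv-li\pmod n$, we get {\bf (1)}.

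A boundary point with label at most $0$, other than the two endpoints, has $x<m$ and $y<l$. Hence $c_i\in\Pi$. Conversely, let a cell of $\Pi$ have label in $[1,n]$. Its south-west corner $(x,y)$ has label in $(-n,0]$ and lies on the diagonal $m-x+y=i$ for some $0<i<n$. Labels along a diagonal go up in steps of $n$, so the cell is $c_i$. This proves {\bf (2)}.

By {\bf (1)} and {\bf (2)}, exactly $n-g$ cells of $\Pi$ have labels strictly between $0$ and $n$. The half-turn of $\Pi$ changes the label $j$ into $n-j$, and {\bf (3)} follows.

Finally, rotate a balanced set so that its height is maximal at $0$. Its height at $i$ then lies in $(-n,0]$ and is congruent to $-li$, so it equals $\varphi_\tau(i)$. This proves {\bf (4)}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{low}]
The function $(\varphi_\kappa-\varphi_\tau)/n$ has integer values, whose sum is $|\kappa|-|\tau|$. Add an integer constant to make this sum equal to $N$. Any two values differ by less than $2$, and their mean lies in $[0,1)$. The function is therefore $\one_D$ with $|D|=N$. For $i\in D$ and $j\notin D$,
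\begin{equation}\label{gap}
\varphi_\kappa(i)-\varphi_\kappa(j)=n+\varphi_\tau(i)-\varphi_\tau(j).
\end{equation}
The left side is at most $n$, so $D$ is low. This proves {\bf (1)}.

For {\bf (2)}, take $D=\{i\ |\ c_i\in\tau_N\}$. It is low by the definition of $\tau_N$ and because $\varphi_\tau$ is maximal at $0$. If $g$ divides $N$, then $D$ is a union of level sets of $\varphi_\tau$, so (\ref{gap}) with $\kappa=\tau_N$ lies strictly between $0$ and $n$. The remaining differences of heights are differences of values of $\varphi_\tau$. Hence $\tau_N$ is balanced.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{terminal}]
The mean of $|J\cap A'|$ over the intervals of length $t$ is $lt/n$. Thus $|I\cap A|$ is within $1$ of $lt/n$ for every $A$ of length $t$. By (\ref{window}), $I$ is nearly balanced, and so is $J$.

Let $t$ be a multiple of $p$ with $0<t<n$, so that $lt/n$ is an integer. If $I+t\neq I$, then $|I\cap A|$ is not constant on the intervals of length $t$, so it takes values both above and below the integer $lt/n$. The same holds for $J$ if $J+t\neq J$. The hypothesis therefore forces $t$ to stabilize $I$ or $J$. A group is not the union of two proper subgroups, so all of $p\ZZ/n\ZZ$ stabilizes one of the two sets, say $I$.

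By (\ref{window}), the height function of $I$ then has period $p$. Heights at $i$ and $j$ can differ by exactly $n$ only if $li\equiv lj\pmod n$, that is, if $i\equiv j\pmod p$. In that case they are equal. Hence $I$ is balanced.
\end{proof}

\section{Background on positivity and on Gromov--Witten invariants}

We collect the known results to be used. The first two involve the $k$-Schur functions with $k=n-1$, which form a basis of $\ZZ[h_1,\dots,h_{n-1}]$.

Let $\mathcal G_d$ be the projective variety of $d$-dimensional quotients of the $\CC[[t]]$-module $\CC[[t]]^n$, and let $E$ be its tautological bundle of rank $d$. For a cycle $Y$ on $\mathcal G_d$, set
$$F(Y):=\sum_\theta\Big(\int_Y s_\theta(E)\Big)s_\theta ,$$
where $s_\theta(E)$ is the Schur polynomial in the Chern roots of $E$.

\begin{enumerate}
\item[\bf (A)] \emph{If $Y$ is effective, then $F(Y)$ is a nonnegative combination of $k$-Schur functions.}
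\end{enumerate}

Indeed, $\mathcal G_d$ is a Schubert variety in the affine Grassmannian of $GL_n$, each component of which is a copy of the affine Grassmannian of $SL_n$. The map $F$ is Bott's isomorphism \cite{Bot} from the homology ring of the latter onto $\ZZ[h_1,\dots,h_{n-1}]$: it is multiplicative by the Whitney formula, and it sends a linear subspace $\mathbb P^i\subseteq\mathcal G_1$ to $h_i$. By Lam's theorem \cite{Lam}, this isomorphism takes Schubert classes to $k$-Schur functions. The class of an effective cycle is a nonnegative combination of Schubert classes \cite{KN}.

\begin{enumerate}
\item[\bf (B)] (Lapointe and Morse \cite{LM}.) \emph{For $\nu\subseteq\Pi$ and $d\geq0$ there is a $k$-Schur function, depending only on $\nu$ and $d$, whose coefficient in $s_\lambda s_\mu$ is $C_{\lambda\mu}^\nu$ for all $\lambda,\mu\subseteq\Pi$ with $|\lambda|+|\mu|=|\nu|+dn$.}

\item[\bf (C)] (Spaltenstein \cite{Spa}.) \emph{A conjugacy class of nilpotent matrices meets the strictly upper triangular matrices in a variety of pure dimension half that of the class. The irreducible components are in bijection with the standard tableaux whose shape is the Jordan type.}

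\item[\bf (D)] (See \cite{Rie}.) \emph{For each set $Z$ of $l$ distinct roots of $z^n=(-1)^{l-1}$, the map $\sigma_\lambda\mapsto s_\lambda(Z)$ is a ring homomorphism. As functions of $Z$, the $s_\lambda$ with $\lambda\subseteq\Pi$ are orthonormal for the weights $n^{-l}\prod_{a<b}|z_a-z_b|^2$.}

\item[\bf (E)] (Lam, Postnikov and Pylyavskyy \cite{LPP}.) \emph{If the partitions $\alpha$ and $\gamma$ contain $\mu$, then $s_{\alpha/\mu}\,s_{\gamma/\mu}\leq s_{(\alpha\cap\gamma)/\mu}\,s_{(\alpha\cup\gamma)/\mu}$, where $\cap$ and $\cup$ are the intersection and union of diagrams.}
\end{enumerate}

\section{Proof of the sorting inequality}\label{proof_sorting}

We degenerate a product of two Schubert varieties into $\mathcal G_{2l}$. This is an instance of the fusion of Mirkovi\'c--Vilonen cycles \cite{AK,BKK}, and its description by triangular matrices is of the kind used in \cite{BDK}. The components of the limit are indexed by noncrossing matchings, as are the Temperley--Lieb immanants of \cite{RS}.

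Let $B$ be the group of invertible upper triangular matrices of size $2s$. Let $O$ be the scheme of strictly upper triangular matrices $X$ of size $2s$ defined by $X^2=0$. For a perfect matching $M$ of $\{1,\dots,2s\}$, let $X_M$ have entry $1$ in position $(a,a')$ for each pair $a<a'$ of $M$, and $0$ elsewhere. The $B$-orbits in $O$ were classified by Melnikov \cite{Mel}. We include a proof of what we need.

\begin{lemm}\label{squarezero}
The scheme $O$ has dimension $s^2$. Its components of that dimension are the closures of the $B$-orbits of the $X_M$ with $M$ noncrossing, and $O$ is smooth along these orbits.
\end{lemm}

\begin{proof}[\bf Proof]
The square-zero matrices of rank $j$ form a conjugacy class of dimension $2j(2s-j)$. By {\bf (C)}, $O$ has dimension $s^2$, and the number of its components of that dimension is the number of standard tableaux of shape $2^s$. This Catalan number also counts noncrossing matchings. Distinct matchings give distinct orbits, since the ranks of the lower left submatrices are $B$-invariant. So it suffices to show, for noncrossing $M$, that the tangent space to $O$ at $X_M$ has dimension $s^2$ and is the tangent space to the orbit.

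The tangent space to $O$ consists of the strictly upper triangular $Y$ with $X_MY+YX_M=0$. For two pairs $a<a'$ and $b<b'$ of $M$, possibly equal, the equations on the corresponding block of $Y$ are
$$y_{a'b}=0,\qquad y_{ab}+y_{a'b'}=0 .$$
This leaves a free parameter $y_{ab'}$ if $a<b'$, and a free parameter $y_{ab}$ if $a<b$ and $a'<b'$. Each pair of $M$ contributes one parameter. Any two distinct pairs, whether nested or disjoint, contribute two more. The total is $s+2\binom s2=s^2$.

The tangent space to the orbit consists of the $Y=WX_M-X_MW$ with $W$ upper triangular. For these,
$$y_{ab'}=w_{ab}-w_{a'b'},\qquad y_{ab}=-y_{a'b'}=-w_{a'b}.$$
Since $M$ is noncrossing, $a<b'$ implies $a\leq b$ or $a'\leq b'$, while $a<b$ and $a'<b'$ imply $a'<b$. Thus all values of the free parameters are attained.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{sorting}]
Write $I=I(\lambda)$, $J=I(\mu)$, and put $\pi:=\one_I+\one_J$. Let $2s$ be the number of $i$ with $\pi_i=1$. For these $i$, set $\varepsilon_i=0$ if $i\in I$ and $\varepsilon_i=1$ if $i\in J$. Sorting keeps $\pi$ and makes the sequence $\varepsilon$ alternate. By (\ref{size}),
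\begin{equation}\label{dimension}
|\lambda|+|\mu|=\delta(\pi):=\sum_{i=1}^{n-1}(\pi_1+\dots+\pi_i)-l(l-1).
\end{equation}

\smallskip\noindent{\bf (a)} \emph{The degeneration.}
Let $\mathcal Q\to\mathbb A^1$ be the projective family whose fiber over $z$ is the scheme of $2l$-dimensional quotient modules $E$ of $\big(\CC[t]/(t(t-z))\big)^n$. The points of the fiber $\mathcal Q_0$ lie in $\mathcal G_{2l}$. Let $v_1,\dots,v_n\in E$ be the images of the standard generators, and let $E_i$ be the submodule generated by $v_1,\dots,v_i$. We call the sequence $(\dim E_i/E_{i-1})_i\in\{0,1,2\}^n$ the \emph{type} of $E$.

For $z\neq0$, we have $E=E'\oplus E''$, where $t$ acts by $0$ on $E'$ and by $z$ on $E''$, and both summands are quotients of $\CC^n$. Let $\Omega_I$ be the Schubert cell of $l$-dimensional quotients $E'$ of $\CC^n$ for which $E'_i\neq E'_{i-1}$ exactly when $i\in I$. It has dimension $|\lambda|$, and the integral of $s_\theta(E')$ over its closure is $1$ for $\theta=\lambda$ and $0$ otherwise.

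Let $\mathcal Z$ be the closure in $\mathcal Q$ of $\Omega_I\times\Omega_J\times(\mathbb A^1\setminus\{0\})$. This variety is projective and flat over $\mathbb A^1$. Let $Y_{I,J}$ be the cycle of its fiber $\mathcal Z_0$, which has pure dimension $\delta(\pi)$. Chern numbers are constant in the family, and the integral of $s_\theta(E'\oplus E'')$ over $\overline{\Omega}_I\times\overline{\Omega}_J$ is $c_{\lambda\mu}^\theta$. Hence
\begin{equation}\label{class}
F(Y_{I,J})=s_\lambda s_\mu .
\end{equation}

\smallskip\noindent{\bf (b)} \emph{Coordinates.}
Let $\mathcal U\subseteq\mathcal Q$ be the open subscheme on which the vectors $v_i$ for $\pi_i\geq1$, and $u_i:=(t-z)v_i$ for $\pi_i=2$, form a basis of $E$. Its coordinates are $z$, the matrix of $t$ in this basis, and the coordinates of the $v_i$ with $\pi_i=0$. The equations are $t(t-z)=0$ and, for $\pi_i=2$,
$$tu_i=0,\qquad tv_i=u_i+zv_i .$$
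Let $\mathcal Y\subseteq\mathcal U$ be the closed subscheme on which $v_i$ for $\pi_i=0$, and $(t-z\varepsilon_i)v_i$ for $\pi_i=1$, lie in the span of the basis vectors of index less than $i$. The points of $\mathcal Y_z$ form $\Omega_I\times\Omega_J$ for $z\neq0$. The points of $\mathcal Y_0$ are the points of $\mathcal Q_0$ of type $\pi$.

On $\mathcal Y$, the only unknown columns of $t$ are those of the $2s$ vectors $v_j$ with $\pi_j=1$. Let $X$ be the square submatrix indexed by these vectors. It is upper triangular with diagonal $z\varepsilon$. For $\pi_i=2$, let $P_i$ and $P'_i$ be the rows of $u_i$ and $v_i$ in the unknown columns; they are supported on the columns $j>i$. The equation $t(t-z)=0$ reads
$$X(X-z)=0,\qquad P'_i=-P_i(X-z),\qquad P'_iX=0 .$$
The second equation determines $P'_i$ and gives it the required support. The third follows from the other two. Therefore
\begin{equation}\label{product}
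\mathcal Y\cong\mathcal X_\varepsilon\times\mathbb A^e,
\end{equation}
where $\mathcal X_\varepsilon$ is the scheme of pairs $(z,X)$ with $X$ upper triangular of diagonal $z\varepsilon$ and $X(X-z)=0$. The scheme $\mathcal Y_0$ and its isomorphism with $O\times\mathbb A^e$ depend only on $\pi$.

For $z\neq0$, the fiber of $\mathcal X_\varepsilon$ is the $B$-orbit of $z\operatorname{diag}(\varepsilon)$, of dimension $\#\{a<b\ |\ \varepsilon_a\neq\varepsilon_b\}=s^2$. So $e=\delta(\pi)-s^2$. By Lemma~\ref{squarezero}, the points of $\mathcal Q_0$ of type $\pi$ form a set of dimension $\delta(\pi)$. This holds for every type, since every type has the form $\one_I+\one_J$ for some $l$-subsets $I$ and $J$. For a noncrossing matching $M$, let $Y_M$ be the closure in $\mathcal Q_0$ of $(B\cdot X_M)\times\mathbb A^e$.

\smallskip\noindent{\bf (c)} \emph{The cycle $Y_{I,J}$ is a sum of distinct $Y_M$.}
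By semicontinuity of rank, $\dim E_i\leq\pi_1+\dots+\pi_i$ everywhere on $\mathcal Z$. By (\ref{dimension}), any type $\pi'\neq\pi$ that occurs on $\mathcal Z_0$ has $\delta(\pi')<\delta(\pi)$. So the generic point of each component of $\mathcal Z_0$ has type $\pi$, and lies in $\mathcal U$.

The scheme $\mathcal Z\cap\mathcal U$ is reduced and has a dense subset contained in $\mathcal Y$, so it is a closed subscheme of $\mathcal Y$. Hence $\mathcal Z_0\cap\mathcal U$ is a closed subscheme of $O\times\mathbb A^e$, of the same dimension. By Lemma~\ref{squarezero}, each component of $\mathcal Z_0$ is one of the $Y_M$ and has multiplicity one.

\smallskip\noindent{\bf (d)} \emph{For the sorted pair, every $Y_M$ occurs.}
A noncrossing perfect matching joins positions of opposite parity. So if $\varepsilon$ alternates, the matrix $X_M+z\operatorname{diag}(\varepsilon)$ is a direct sum of blocks
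$$\begin{pmatrix}0&1\\0&z\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}z&1\\0&0\end{pmatrix}.$$
It therefore lies in $\mathcal X_\varepsilon$, as do its $B$-conjugates. Letting $z$ tend to $0$ in (\ref{product}) shows that $Y_M\subseteq\mathcal Z_0$.

By {\bf (c)} and {\bf (d)}, the cycle $Y_{I',J'}-Y_{I,J}$ is effective. The proposition now follows from (\ref{class}), {\bf (A)} and {\bf (B)}.
\end{proof}

\section{Reduction to balanced factors}\label{reduction}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Consider the $r$-tuples of $l$-subsets whose product is at least $\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}$, and whose partitions have total size congruent to $\sum_i|\lambda^i|$ modulo $n$. Choose one, $(I_1,\dots,I_r)$, of least total energy.

Suppose that $|I_a\cap A|$ and $|I_b\cap(A+j)|$ differ by at least $2$, for some $a\neq b$, some interval $A$ and some $j$. Let $(I',J')$ be obtained by sorting $(I_a,I_b-j)$. By (\ref{rotation}) and Proposition~\ref{sorting},
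$$\sigma_{I_a}\sigma_{I_b}=T^{-j}\sigma_{I_a}\sigma_{I_b-j}\leq T^{-j}\sigma_{I'}\sigma_{J'}=\sigma_{I'}\sigma_{J'+j}.$$
Multiplication by the other factors preserves this inequality. Replacing $(I_a,I_b)$ by $(I',J'+j)$ keeps the total size modulo $n$, and lowers the energy by Lemma~\ref{energy}. This contradicts our choice.

Lemma~\ref{terminal} therefore applies to any two of the $I_a$. All of them are nearly balanced, and all but at most one are balanced, hence are rotations of $I(\tau)$. Using (\ref{rotation}) to transfer these rotations to the remaining factor, we obtain {\bf (1)}.

If $N\equiv0,\pm1\pmod g$, any two low sets of size $N$ differ by a translation by a multiple of $p$. Since $\varphi_\tau$ has period $p$, Lemma~\ref{low} shows that $I(\kappa)$ is a rotation of $I(\tau_N)$ by a multiple of $p$. As $T^p\sigma_\tau=\sigma_\tau$, we get $\sigma_\tau\sigma_\kappa=\sigma_\tau\sigma_{\tau_N}$, which gives {\bf (2)}.
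\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{largest}]
By Lemma~\ref{triangle}, $2|\tau|=g\,(lm/g-p+1)$. The second factor is even when $g$ is even and $p$ is odd. So each of the three hypotheses implies that $g$ divides $r|\tau|$.

A nonzero invariant has $\sum_i|\lambda^i|\equiv lm\pmod n$. Thus $N\equiv lm-r|\tau|\pmod n$, and $g$ divides $N$. By Theorem~\ref{main}, the largest invariant is $\langle\tau,\dots,\tau,\tau_N\rangle$. By Lemmas~\ref{low} and~\ref{triangle}, $\tau_N$ is balanced and $\sigma_{\tau_N}=T^a\sigma_\tau$ for some $a$. Since $\sigma_\Pi=T^m$, the largest invariant is the coefficient of $T^{m-a}$ in $\sigma_\tau^r$.

The $n$ powers of $T$ are distinct Schubert classes. Exactly $g$ of them have the degree of $\sigma_\tau^r$, and these differ by powers of $T^p$, so they have equal coefficients in $\sigma_\tau^r$. The largest invariant is therefore $1/g$ times the sum of the coefficients of $1,T,\dots,T^{n-1}$ in $\sigma_\tau^r$. We evaluate this sum by {\bf (D)}. The value of $T$ at $Z$ is the $n$th root of unity $z_1\cdots z_l$, so the value of $1+T+\dots+T^{n-1}$ is $n$ if $z_1\cdots z_l=1$, and $0$ otherwise. The formula follows.
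\end{proof}

\section{Application to skew shapes}\label{skew_section}

\begin{proof}[\bf Proof of Theorem \ref{skew}]
Every $s_\theta$ occurring in $s_{\lambda/\mu}$ has $\theta\subseteq\Pi$ and $|\theta|=N$. For such $\theta$, the coefficient of $\sigma_{\theta^\vee}$ in $\sigma_\mu\sigma_{\lambda^\vee}$ is an invariant of degree $0$, equal to $c_{\mu\theta}^\lambda$.

Passing to the complementary partition reverses the boundary word, so it preserves the property of being nearly balanced. By part {\bf (1)} of Theorem~\ref{main}, there is a nearly balanced $\kappa$ with
$$\sigma_\mu\sigma_{\lambda^\vee}\leq\sigma_\tau\sigma_{\kappa^\vee}\qquad\text{and}\qquad|\kappa|\equiv|\tau|+N\pmod n.$$
Let $D$ be the low set given by Lemma~\ref{low}. Since $N<n$, it misses an element of the highest coset $p\ZZ/n\ZZ$. Rotating $I(\kappa)$ by a multiple of $p$ does not change $\sigma_\tau\sigma_{\kappa^\vee}$, so we may assume that $0\notin D$. Then $\varphi_\kappa=\varphi_\tau+n\one_D$, which means that
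$$\kappa/\tau=\{c_i\ |\ i\in D\}.$$
This shape has exactly $N$ cells, so the coefficient of $\sigma_{\theta^\vee}$ in $\sigma_\tau\sigma_{\kappa^\vee}$ is $c_{\tau\theta}^\kappa$. We have shown that $s_{\lambda/\mu}\leq s_{\kappa/\tau}$. It remains to compare $\kappa/\tau$ with $\tau_N/\tau$. The connected components of $\kappa/\tau$ correspond to the maximal runs of consecutive integers in $D$.

\smallskip\noindent{\bf (a)} ($N\leq n-g$.) Here $D$ contains no multiple of $p$. So $s_{\kappa/\tau}$ is a product of $g$ factors, one for each block $ap<i<(a+1)p$. Write $N=gk+c$ with $0\leq c<g$. In $c$ of the blocks, $\kappa/\tau$ contains the $k+1$ cells of smallest label, and in the others it contains the $k$ cells of smallest label. The blocks are translates of one another, so the product does not depend on $D$. Hence $s_{\kappa/\tau}=s_{\tau_N/\tau}$.

\smallskip\noindent{\bf (b)} ($N>n-g$.) Here $D$ contains every nonmultiple of $p$. Let $R_j$ be the ribbon $\{c_1,\dots,c_{jp-1}\}$, and put $h:=n-N$. Then
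$$s_{\kappa/\tau}=s_{R_{j_1}}\cdots s_{R_{j_h}},\qquad j_1+\dots+j_h=g,$$
while our rule for ties gives $s_{\tau_N/\tau}=s_{R_{g-h+1}}\,s_{R_1}^{\,h-1}$. For $a,b\geq1$ with $a+b\leq g$, set
$$\alpha:=\tau\cup\{c_i\ |\ 0<i<ap\},\qquad
\gamma:=\tau\cup\{c_i\ |\ (a-1)p<i<(a+b-1)p\}.$$
These are partitions. Indeed, a cell immediately below or to the left of $c_i$ has a smaller label, so it is in $\tau$ or is a cell $c_{i\pm1}$ whose index is not a multiple of $p$. Now {\bf (E)} gives
$$s_{R_a}s_{R_b}\leq s_{R_1}s_{R_{a+b-1}} .$$
Applying this $h-1$ times yields $s_{\kappa/\tau}\leq s_{\tau_N/\tau}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{components}]
A connected skew shape with $N'$ cells and $l'$ rows has at most $N'-l'+1$ columns. Placing the $c$ shapes corner to corner, we obtain a skew shape that fits in the rectangle with $l$ rows and $m=N-l+c$ columns. Since $N=l+m-c$, Theorem~\ref{skew} bounds the product by $s_{\tau_N/\tau}$.

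We must check that $s_{\tau_N/\tau}$ is itself such a product. We have $N\geq\max(l,m)$, and by Lemma~\ref{triangle} exactly $\max(l,m)$ cells of $\Pi$ have labels in $[1,\max(l,m)]$. So all these cells lie in $\tau_N/\tau$. They include the first cell outside $\tau$ in each row and in each column. Thus $\tau_N/\tau$ is a union of ribbons with $l$ nonempty rows and $m$ nonempty columns, and it has $l+m-N=c$ components.
\end{proof}

\section{Final remarks}

The hypothesis $N<l+m$ of Theorem~\ref{skew} cannot be relaxed to $N\leq l+m$ if we want a greatest skew shape. In the $3\times3$ square, skew shapes with six cells correspond by complementation to products of two Schur functions of total degree $3$. No such product contains both $s_3$ and $s_{111}$, so the shapes $33$ and $222$ have no common upper bound in the square. Theorem~\ref{main} does give a greatest product in this degree, namely $\sigma_{21}\sigma_{321}$, in which $\sigma_3$ and $\sigma_{111}$ occur with $d=1$. The quantum terms are thus needed for a greatest product to exist.

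One question is left open. When $g\geq4$ and $N\not\equiv0,\pm1\pmod g$, Theorem~\ref{main} leaves one candidate for each rotation class of subsets of $\ZZ/g$ of size $N\bmod g$. We have not proved that the candidate $\sigma_\tau^{\,r-1}\sigma_{\tau_N}$, which comes from a subset of consecutive elements, bounds the others. For $r=2$, the proof of Theorem~\ref{skew} makes this comparison only for the coefficients of the classes $\sigma_{\theta^\vee}$ with $|\theta|<n$. A comparison of all coefficients would remove the hypothesis from part {\bf (2)} of Theorem~\ref{main}.

\end{document}
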